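\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\Sl}{\mathsf{S}_\lambda}
\newcommand{\Slp}{\mathsf{S}'_{\lambda'}}
\newcommand{\bSl}{\mathbb{S}_\lambda}
\newcommand{\Xll}{\mathsf{X}_{\lambda,\lambda'}}
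\newcommand{\tG}{\widetilde{G}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Jump}{Jump}

\title[The epipelagic theta correspondence]{A short proof of the theta
correspondence between epipelagic supercuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loke, Ma and Savin described the local theta correspondence between
epipelagic supercuspidal representations of a type~I dual pair in terms of
moment maps. We give an elementary proof of their theorem, valid in every odd
residue characteristic. We compute the whole eigenspace of the two inducing
characters in a lattice model of the oscillator representation, and read off
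both directions of the theorem from the result.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $p$ is an odd prime and $k$ is a finite extension of
$\mathbb{Q}_p$. We write $\fo$, $\fp$, $\ff$ and $\nu$ for its integers,
maximal ideal, residue field and normalized valuation. We choose a character
$\psi$ of $k$ which is trivial on $\fp$ but not on $\fo$. Its values are roots
of unity of $p$-power order.

\subsection{}
Let $D$ be $k$, a quadratic extension of $k$, or the quaternion division
algebra over $k$, with its standard involution $\tau$. Let $V$ and $V'$ be
right $D$-vector spaces with non-degenerate forms which are
$\epsilon$-Hermitian and $(-\epsilon)$-Hermitian respectively. Their isometry
groups $G$ and $G'$ form a type~I dual pair in $\Sp(W)$, where
$W=\Hom_D(V,V')$. A prime always marks the counterpart for $G'$ of an object
attached to $G$.

Let $\omega$ be the oscillator representation, for $\psi$, of the
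$\bC^\times$-cover $\Mp(W)$, and let $\tG$ and $\tG'$ be the preimages of $G$
and $G'$. For irreducible representations $\pi$ and $\pi'$ of these groups,
$\theta(\pi)=\pi'$ means that $\pi\boxtimes\pi'$ is a quotient of $\omega$.
Howe duality \cite{Wa} justifies this notation, but our proofs do not use it.

\subsection{}\label{sec:SD}
Let $m\geq2$ be an integer, and put
\[
r=\frac1m,\qquad s=\frac1{2m}.
\]
An \emph{epipelagic datum} of order $m$ is a triple $\Sigma=(x,\lambda,\chi)$
such that
\begin{enumerate}
\item[(SD1)] $x$ is a point of the building of $G$ with $G_{x,0^+}=G_{x,r}$;
\item[(SD2)] $\lambda\in\fg_{x,-r}/\fg_{x,(-r)^+}$ is nonzero and stable
(see Section~\ref{sec:stable});
\item[(SD3)] $\chi$ is a one-dimensional character of the group $\Sl$ of
elements of $G_x/G_{x,0^+}$ which fix $\lambda$.
\end{enumerate}
These conditions hold for all the data considered in \cite[\S2]{LMS}. (There
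$G$ has roots, so $0$ is not stable.) The construction of Reeder and Yu
\cite{RY}, recalled in Section~\ref{sec:pi}, attaches to $\Sigma$ an
irreducible supercuspidal representation $\pi_\Sigma$ of $\tG$.

\subsection{}
Two points $x$ and $x'$ determine a filtration $(\sB_t)_{t\in\bR}$ of $W$ by
lattices. An element $u$ of $\sfX=\sB_{-s}/\sB_{(-s)^+}$ is a map between the
graded modules of $V$ and $V'$. It has an adjoint $u^\star$, and the two moment
maps send it to $u^\star u$ and $uu^\star$. Set
\[
\Xll=\{u\in\sfX : u^\star u=\lambda,\ uu^\star=-\lambda'\}.
\]
The basic condition is
\begin{equation}\tag{M}
\Xll\neq\emptyset.
\end{equation}
Given $u\in\Xll$, Lemma~\ref{lem:fiber} provides a homomorphism
$\alpha\colon\Slp\to\Sl$ such that $(\alpha(g'),g')$ fixes $u$ for all $g'$.
Let $\bSl\subseteq\Sl$ consist of the elements acting trivially on the image of
the endomorphism $\lambda$. The exceptional case is
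\begin{equation}\tag{E}
\text{$D/k$ is ramified quadratic,\quad $\dim V=\dim V'$,\quad
$\ker\lambda$ has rank one.}
\end{equation}
(In \cite{LMS} the rank of $\lambda$ is measured after an extension of
scalars, which does not change it.)

\begin{thm}\label{thm:main}
Assume $\dim_DV\leq\dim_DV'$. Let $\Sigma=(x,\lambda,\chi)$ and
$\Sigma'=(x',\lambda',\chi')$ be epipelagic data of order $m$ for $G$ and $G'$,
and write $\chi^*=\chi^{-1}$.
\begin{enumerate}[(i)]
\item If {\rm(M)} holds, {\rm(E)} does not, and $\chi'=\chi^*\circ\alpha$, then
$\theta(\pi_\Sigma)=\pi'_{\Sigma'}$.
\item If $\theta(\pi_\Sigma)=\pi'_{\Sigma'}$, then {\rm(M)} holds and
$\chi'=\chi^*\circ\alpha$.
\item If {\rm(M)} and {\rm(E)} hold and $\chi'=\chi^*\circ\alpha$, then
$\theta(\pi_\Sigma)=\pi'_{\Sigma'}$ exactly when $\chi$ is trivial on $\bSl$,
which is a group of order two.
\end{enumerate}
\end{thm}

The five types $(\mathrm D_n,\mathrm C_n)$, $(\mathrm C_n,\mathrm D_{n+1})$,
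$(\mathrm C_n,\mathrm B_n)$, $(\mathrm A_n,\mathrm A_n)$ and
$(\mathrm A_n,\mathrm A_{n+1})$ treated in \cite{LMS} all satisfy
$\dim_DV\le\dim_DV'$. So this contains the main theorem of
\cite[\S1.4, \S8.1]{LMS}, including its exceptional case. The assumptions made
there that $p$ is large and prime to $m$ are not needed.

\subsection{}
Loke, Ma and Savin prove (i) by exhibiting eigenvectors supported on
$\sB_{-s}$ in a lattice model. To control these they use tame base change,
Kac--Vinberg gradings and an explicit splitting of a lattice quotient. They
deduce (ii) from Pan's theorem on minimal $K$-types \cite{Pan}, results of Kim
and Murnaghan on good elements \cite{KM}, and Howe duality. Loke and Ma
\cite{LM} later treated all tame supercuspidal representations, for large $p$,
by an induction on blocks of supercuspidal data.

We keep the eigenvectors of \cite{LMS}, and their observation that $\Xll$ is a
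single orbit. Our new step is Lemma~\ref{lem:key}, which shows that there are
no other eigenvectors: a point of the support outside $\sB_{-s}$ would produce
an isotropic submodule preserved by $\lambda$, and stability forbids this. The
same prohibition gives the facts we need about $x$, $\Sl$ and $\Xll$, by linear
algebra. None of the tools listed in the previous paragraph is used. We take
from the literature the description of the building by lattice functions and
the existence of the lattice model.

Several other ideas are borrowed. The duality argument of
Lemma~\ref{lem:support} belongs to the lattice model technique of Howe and
Waldspurger \cite[Ch.~5]{MVW}, \cite{Wa}; compare \cite{Pan} and
\cite[Appendix~B]{LM}. Lemma~\ref{lem:key} is modelled on the way Reeder and Yu
use stability to bound intertwining \cite[\S2]{RY}. Graded Hermitian forms are
developed in \cite{RTW}. The structure of stable vectors for classical groups
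is known from their classification (see \cite{RY} and, for all odd $p$,
\cite{Tam}); Section~\ref{sec:stablesec} proves directly the part that we use.

\section{Lattice functions and moment maps}

\subsection{Lattice functions}
The dual of an $\fo_D$-lattice $L\subset V$ is
$L^\sharp=\{v:\inn vL\subseteq\fp_D\}$. For $\fo$-lattices in a $k$-space with
a bilinear form, duals are taken in the same way with respect to $\fp$.

By \cite{BT,BS,Le}, a point $x$ of the building is the same as a decreasing,
left continuous family $(\sL_t)_{t\in\bR}$ of $\fo_D$-lattices in $V$ with
\[
\sL_t\,d=\sL_{t+\nu(d)}\quad(d\in D^\times),\qquad
\sL_t^\sharp=\sL_{(-t)^+},
\]
where $\sL_{t^+}=\bigcup_{t'>t}\sL_{t'}$. Such a family is split by a basis of
$V$, and $\nu(\inn{v_1}{v_2})\geq t_1+t_2$ for $v_i\in\sL_{t_i}$. The group
$G_x$ is its stabilizer. Say that a linear map has \emph{order $\geq t$} if it
raises the index of every lattice by at least $t$. Then $\fg_{x,t}$ consists of
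the $X\in\fg$ of order $\geq t$, and for $t>0$ the group $G_{x,t}$ consists of
the $g\in G$ with $g-1$ of order $\geq t$. For $t>0$ the Cayley transform
$c(g)=2(g-1)(g+1)^{-1}$ is a bijection $G_{x,t}\to\fg_{x,t}$, and it induces a
group isomorphism $G_{x,t}/G_{x,t^+}\cong\fg_{x,t}/\fg_{x,t^+}$.

\subsection{Moment maps}
Write $X^*$ for the adjoint of an endomorphism $X$. For $w\in W$ define
$w^\star\colon V'\to V$ by $\inn{wv}{y}=\inn{v}{w^\star y}$. Since the two
forms have opposite signs, $\inn{w^\star y}{v}=-\inn{y}{wv}$. With $\tr$ the
reduced trace down to $k$, put
\[
\inn{w_1}{w_2}=\tr(w_2^\star w_1),\qquad B(X,Y)=-\tfrac12\tr(XY),\qquad
M(w)=w^\star w,\qquad M'(w)=ww^\star .
\]
These are the symplectic form on $W$, the invariant form on $\fg$ or $\fg'$,
and the moment maps, normalized as in \cite[\S6.1]{LMS}. The groups act by
$(g,g')\cdot w=g'wg^{-1}$. Hence $X\cdot w=-wX$ and $X'\cdot w=X'w$ for
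$X\in\fg$ and $X'\in\fg'$, and
\begin{equation}\label{eq:moment}
\inn{X\cdot w}{w}=2B(M(w),X),\qquad \inn{X'\cdot w}{w}=2B(-M'(w),X').
\end{equation}

Let $\sB_t$ be the set of $w\in W$ of order $\geq t$ with respect to $\sL$ and
$\sL'$. By self-duality, $w\in\sB_t$ if and only if $w^\star$ has order
$\geq t$. In particular $M(\sB_t)\subseteq\fg_{x,2t}$ and
$M'(\sB_t)\subseteq\fg'_{x',2t}$. In splitting bases one sees that
\[
\sB_t^\sharp=\sB_{(-t)^+},\qquad \fg_{x,t}^\sharp=\fg_{x,(-t)^+}.
\]

\subsection{Graded modules}\label{sec:graded}
Let $\sfD$ be the graded ring associated with the valuation of $D$. Its degrees
form the group $\nu(D^\times)=\delta\bZ$, where $\delta\in\{\frac12,1\}$. Put
\[
\sfV=\bigoplus_{t\in\bR}\sfV_t,\qquad \sfV_t=\sL_t/\sL_{t^+},\qquad
\Jump(\sL)=\{t:\sfV_t\neq0\}.
\]
This is a free graded $\sfD$-module of rank $\dim_DV$, with a non-degenerate
$\epsilon$-Hermitian form $\sfV_{t_1}\times\sfV_{t_2}\to\sfD_{t_1+t_2}$.
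\emph{All submodules below are graded, and all maps are homogeneous.} Nonzero
homogeneous elements of $\sfD$ are invertible, so bases, ranks and orthogonal
complements behave as they do over a division ring.

Splitting bases identify $\sB_t/\sB_{t^+}$ with the maps $\sfV\to\sfV'$ of
degree $t$. As $2$ is invertible, $\fg_{x,t}/\fg_{x,t^+}$ is the space $\sfg_t$
of skew-adjoint endomorphisms of $\sfV$ of degree $t$. Likewise $G_x/G_{x,0^+}$
is the group $\rU(\sfV)$ of isometries of degree $0$. (To lift an isometry,
lift it to an automorphism $g$ of $\sL$ and take $g(g^*g)^{-1/2}$.) We also
regard $\rU(\sfV)$ as an algebraic group over $\ff$. It is the reductive
quotient at $x$, possibly disconnected \cite{BT}.

\section{Stable vectors}\label{sec:stablesec}

\subsection{}\label{sec:stable}
A vector $\lambda\in\sfg_{-r}$ is \emph{stable} if, over $\bar\ff$, its orbit
under $\rU(\sfV)$ is closed and its stabilizer is finite modulo scalars. In
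this section $(x,\lambda)$ satisfies (SD1) and (SD2). Thus $\lambda$ is an
endomorphism of $\sfV$, and $\Sl$ is its centralizer in the finite group
$\rU(\sfV)$. A submodule is \emph{isotropic} if the form vanishes identically
on it.

\begin{lemma}\label{lem:aniso}
The only isotropic submodule $\sfU\subseteq\sfV$ with
$\lambda\sfU\subseteq\sfU$ is $0$.
\end{lemma}

\begin{proof}
Suppose $\sfU\ne0$. Choose an isotropic submodule $\sfU^-$ in duality with
$\sfU$, and put $\sfU^0=(\sfU\oplus\sfU^-)^\perp$. Let $\mu$ be the cocharacter
of $\rU(\sfV)$ with weights $1,0,-1$ on $\sfU,\sfU^0,\sfU^-$. It is not scalar.
Since $\lambda$ preserves $\sfU$ and $\sfU^\perp=\sfU\oplus\sfU^0$, the limit
of $\mu(z)\lambda\mu(z)^{-1}$ as $z\to0$ exists. This limit is fixed by $\mu$,
and it lies in the closed orbit of $\lambda$. So the stabilizer of $\lambda$ is
infinite modulo scalars, a contradiction.
\end{proof}

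\begin{lemma}\label{lem:structure}
\begin{enumerate}[(i)]
\item $\sfV$ is the orthogonal direct sum of $\ker\lambda$ and $\im\lambda$,
and $\lambda$ is bijective on $\im\lambda$.
\item The order of $\Sl$ is prime to $p$.
\item $\Jump(\sL)$ is a single coset of $r\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\ker\lambda=(\im\lambda)^\perp$. So $\ker\lambda\cap\im\lambda$ is
isotropic and killed by $\lambda$, and it vanishes by Lemma~\ref{lem:aniso}.

(ii) An element $g\in\Sl$ of order $p$ is unipotent. Let $Y$ be the last
nonzero power of $g-1$. Since $(g-1)^*=-g^{-1}(g-1)$, we have $Y^*Y=0$. Then
$\im Y$ is isotropic and preserved by $\lambda$, which is impossible.

(iii) By (i) and $\lambda\neq0$, the set $\Jump(\sL)$ contains a coset of
$r\bZ$. It remains to exclude two jumps $t_1$ and $t_2=t_1+t$ with $0<t<r$. In
that situation $t\notin\delta\bZ$, so nonzero vectors $e_i\in\sfV_{t_i}$ are
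part of a homogeneous basis. Let $Y$ send $e_1$ to $e_2$ and kill the other
basis vectors. It has degree $t$, and $Y^2=0$. By (SD1) and duality,
$\sfg_t=\sfg_{t-r}=0$. As $Y-Y^*\in\sfg_t$, we get $Y^*=Y$, so $\im Y$ is
isotropic. Now $\lambda Y+Y\lambda\in\sfg_{t-r}$ also vanishes, so $\lambda$
preserves $\im Y$. This contradicts Lemma~\ref{lem:aniso}.
\end{proof}

\subsection{}
The next lemma serves only to single out the exceptional case.

\begin{lemma}\label{lem:kernel}
The rank of $\ker\lambda$ obeys the bound in the following table.
\[
\begin{array}{l|c|c}
 & \text{types of the factors} & \rk\ker\lambda\\ \hline
D=k,\ \epsilon=-1 & \Sp,\ \Sp & 0\\
D=k,\ \epsilon=1 & \rO,\ \rO & \leq2\\
D/k\text{ unramified quadratic} & \rU,\ \rU & 0\\
D/k\text{ ramified quadratic} & \text{one }\rO,\text{ one }\Sp & \leq1\\
D\text{ quaternion},\ \epsilon=1 & \rU,\ \Sp & 0\\
D\text{ quaternion},\ \epsilon=-1 & \rU,\ \rO & \leq1
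\end{array}
\]
If the rank is one, then $\rU(\ker\lambda)=\{\pm1\}$.
\end{lemma}

\begin{proof}
Put $\sfN=\ker\lambda$. The algebraic group $\rU(\sfN)$, acting trivially on
$\im\lambda\neq0$, fixes $\lambda$ and contains no nontrivial scalar of $\sfV$.
So it is finite over $\bar\ff$. Let $\varpi_D$ be a uniformizer, chosen in $k$
if $\delta=1$ and with $\varpi_D^\tau=-\varpi_D$ otherwise. Multiplication by
$\varpi_D$ identifies $\sfN_t$ with $\sfN_{t+\delta}$, and the form pairs
$\sfN_t$ with $\sfN_{-t}$. Therefore
\[
\rU(\sfN)=\rU(\sfN_0)\times\rU(\sfN_{\delta/2})\times
\prod_{0<t<\delta/2}\GL(\sfN_t),
\]
where $\sfN_{\delta/2}$ carries the form $\inn{\cdot}{\cdot}\varpi_D^{-1}$. The
middle column lists the types of the first two factors. Among general linear,
unitary, symplectic and orthogonal groups of nonzero spaces, only $\rO(1)$ is
finite. So $\rk\sfN$ is at most the number of orthogonal factors.
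\end{proof}

\section{The lattice model and epipelagic representations}

\subsection{Lattice model}\label{sec:LM}
Let $A=A^\sharp$ be a lattice in $W$. The representation $\omega$ can be
realized on the space $\sS(A)$ of compactly supported functions
$f\colon W\to\bC$ such that
\[
f(w+a)=\psi(\tfrac12\inn wa)f(w)\qquad(a\in A);
\]
see \cite[Ch.~2]{MVW}. An element $w_0\in W$ of the Heisenberg group acts by
$(\rho(w_0)f)(w)=\psi(\frac12\inn w{w_0})f(w+w_0)$. Over the stabilizer of $A$
in $\Sp(W)$ the cover is split by
\begin{equation}\label{eq:split}
(\omega(g)f)(w)=f(g^{-1}\cdot w).
\end{equation}

As observed in \cite[Appendix~C]{LMS}, these splittings agree where they
overlap. Indeed, \eqref{eq:split} is the lift of $g$ which fixes the line of
$\rho(A)$-invariant vectors pointwise; this line is spanned by the
characteristic function $1_A$. For another self-dual lattice $A_1$, the average
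of $1_A$ over $\rho(A_1)$ is $\rho(A_1)$-invariant and is nonzero at $0$. It is
fixed by \eqref{eq:split} whenever $g$ preserves both lattices. We call the
common splitting \emph{canonical}. It is compatible with conjugation.

Given $x$ and $x'$, we fix a self-dual lattice $A$ with
\[
\sB_{0^+}\subseteq A\subseteq\sB_0,
\]
that is, a Lagrangian in $\sB_0/\sB_{0^+}$. It is preserved by $G_{x,r}$,
$G'_{x',r}$, $\fg_{x,r}$ and $\fg'_{x',r}$.

\subsection{Epipelagic representations}\label{sec:pi}
We view $\lambda$ also as a coset $\Gamma+\fg_{x,(-r)^+}$. It defines the
character $\psi_\lambda(g)=\psi(B(\Gamma,c(g)))$ of $G_{x,r}$. Let $H$ be the
stabilizer of $\lambda$ in $G_x$. By Lemma~\ref{lem:structure}(ii) and the
Schur--Zassenhaus theorem, $H=\Sl\ltimes G_{x,r}$. Let $\eta_\Sigma$ be the
character of $H$ equal to $\chi$ on $\Sl$ and to $\psi_\lambda$ on $G_{x,r}$.
It does not depend on the complement $\Sl$, since $\psi_\lambda$ has only one
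extension to $H$ of $p$-power order.

We split the cover over $H$, extending the canonical splitting of $G_{x,r}$. If
$H$ preserves a self-dual lattice we use the canonical splitting, as in
\cite{LMS}. Proposition~\ref{prop:eigen} will show that this is the case
whenever (M) holds, and that the choice is irrelevant when (M) fails. Define
\[
\pi_\Sigma=\ind_{H\times\bC^\times}^{\tG}
(\eta_\Sigma\boxtimes\mathrm{id}_{\bC^\times}).
\]

This representation is irreducible and supercuspidal \cite[\S2]{RY}. Since we
allow disconnected groups and covers, we give the reason. By Mackey's criterion
it suffices to show that any $g\in G$ which intertwines $\psi_\lambda$ lies in
$H$. For such $g$, duality of lattices gives $\Gamma_1,\Gamma_2\in\lambda$ with
$g\Gamma_1=\Gamma_2g$. The images of $\sL_t\cap g\sL_{t^+}$ in $\sfV_t$ then
form an isotropic submodule preserved by $\lambda$. It vanishes by
Lemma~\ref{lem:aniso}, so $g$ has order $\geq0$. The same applies to $g^{-1}$.
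Hence $g\in G_x$, and $g\Gamma_1=\Gamma_2g$ gives $g\in H$.

\section{Theta correspondences I: the eigenspace}

Let $(x,\lambda)$ and $(x',\lambda')$ satisfy (SD1) and (SD2). We determine the
space $\sS^{\lambda,\lambda'}\subseteq\sS(A)$ on which
$G_{x,r}\times G'_{x',r}$ acts by $\psi_\lambda\boxtimes\psi_{\lambda'}$.

\subsection{}
We first consider one group at a time.

\begin{lemma}\label{lem:support}
Let $f\in\sS(A)$ and $w\in W$.
\begin{enumerate}[(i)]
\item If $g\in G_{x,r}$ and $X=c(g)$ satisfies $X\cdot w\in A$, then
\[
(\omega(g)f)(w)=\psi(B(M(w),X))f(w).
\]
\item If $G_{x,r}$ acts on $f$ by $\psi_\lambda$ and $f(w)\neq0$, then
$M(w+a)\in\lambda$ for some $a\in A$.
\end{enumerate}
The same holds for $G'$, with $-M'$ in place of $M$.
\end{lemma}

\begin{proof}
(i) As operators on $W$ we have $g^{-1}=(1+X/2)^{-1}(1-X/2)$. So
$a=g^{-1}\cdot w-w$ equals $-(1+X/2)^{-1}X\cdot w$. It lies in $A$ and satisfies
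$a=-X\cdot w-\frac12X\cdot a$. Hence
\[
\inn wa=\inn{X\cdot w}w+\tfrac12\inn{X\cdot w}a
\equiv\inn{X\cdot w}w\pmod\fp .
\]
Now use $(\omega(g)f)(w)=f(w+a)$ and \eqref{eq:moment}.

(ii) Let $d(a)=M(w+a)-M(w)-M(a)$, which is linear in $a$. Polarizing
\eqref{eq:moment} gives $B(d(a),X)=\inn{X\cdot w}a$. So the lattice
$\Lambda=\fg_{x,(-r)^+}+d(A)$ has dual
\[
\Lambda^\sharp=\{X\in\fg_{x,r}:X\cdot w\in A\}.
\]
By (i), $\psi(B(\Gamma-M(w),X))=1$ for all $X$ in this $\fo$-module. Therefore
$\Gamma-M(w)\in\Lambda$, that is, $M(w)+d(a)\in\lambda$ for some $a\in A$.
Finally $M(a)\in\fg_{x,0}\subseteq\fg_{x,(-r)^+}$, so $M(w+a)\in\lambda$.
\end{proof}

\subsection{}
For $f\in\sS^{\lambda,\lambda'}$ this yields two points of each coset in the
support of $f$, one for each group. The following lemma compares them. Recall
that $r=2s$.

\begin{lemma}\label{lem:key}
Suppose that $w_1,w_2\in W$ satisfy
\[
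w_1-w_2\in\sB_0,\qquad M(w_1)\in\lambda,\qquad M'(w_2)\in\fg'_{x',-r}.
\]
Then $w_2\in\sB_{-s}$.
\end{lemma}

\begin{proof}
Put $e=w_1-w_2$ and
\[
N_t=\sL_t\cap w_2^\star\bigl(\sL'_{(t+s)^+}\bigr).
\]
Let $\sfU_t$ be the image of $N_t$ in $\sfV_t$. Then $\sfU=\bigoplus_t\sfU_t$
is a submodule of $\sfV$.

It is isotropic. For if $y_i\in\sL'_{(t_i+s)^+}$, then
\[
\inn{w_2^\star y_1}{w_2^\star y_2}=-\inn{y_1}{M'(w_2)y_2}
\]
has valuation greater than $(t_1+s)+(t_2+s)-r=t_1+t_2$.

It is preserved by $\lambda$. Take $v=w_2^\star y\in N_t$ with
$y\in\sL'_{(t+s)^+}$, and put $z=w_1v$. Then
\[
z=M'(w_2)y+ev\in\sL'_{(t-s)^+},\qquad w_2^\star z=M(w_1)v-e^\star z .
\]
Here $M(w_1)v\in\sL_{t-r}$ and
$e^\star z\in\sL_{(t-s)^+}\subseteq\sL_{(t-r)^+}$. Since $t-s=(t-r)+s$, the
vector $w_2^\star z$ lies in $N_{t-r}$. Its image in $\sfV_{t-r}$ is $\lambda$
applied to the image of $v$.

By Lemma~\ref{lem:aniso}, $\sfU=0$. If $w_2^\star$ did not have order
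$\geq-s$, there would be $y\in\sL'_{t'}$ with
$w_2^\star y\in\sL_t\setminus\sL_{t^+}$ and $t<t'-s$. This would give a nonzero
element of $\sfU_t$.
\end{proof}

\begin{prop}\label{prop:eigen}
If {\rm(M)} fails, then $\sS^{\lambda,\lambda'}=0$. If {\rm(M)} holds, then
$A=\sB_0$, which is preserved by $G_x\times G'_{x'}$, and
$\sS^{\lambda,\lambda'}$ is the permutation representation $\bC[\Xll]$ of
$\Sl\times\Slp$.
\end{prop}

\begin{proof}
Let $f\in\sS^{\lambda,\lambda'}$ and $f(w)\ne0$. Lemma~\ref{lem:support}(ii)
gives $w_1,w_2\in w+A$ with $M(w_1)\in\lambda$ and $-M'(w_2)\in\lambda'$. By
Lemma~\ref{lem:key}, the points $w$, $w_1$, $w_2$ lie in $\sB_{-s}$. They have
the same image $\bar w$ in $\sfX$, so $\bar w\in\Xll$. This proves the first
assertion.

Assume (M). By Lemma~\ref{lem:structure}(iii), the jumps of $\sB$ form a single
coset of $r\bZ$. An element of $\Xll$ is nonzero, so this coset contains $-s$.
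Thus $\sB$ has no jump strictly between $-s$ and $s$, and
\[
\sB_{(-s)^+}=\sB_0=A=\sB_s,\qquad \sfX=\sB_{-s}/A.
\]
For $w\in\sB_{-s}$ let $f_w\in\sS(A)$ be the function supported on $w+A$ with
$f_w(w)=1$. The lattices $\fg_{x,r}$ and $\fg'_{x',r}$ map $\sB_{-s}$ into
$\sB_s=A$. So Lemma~\ref{lem:support}(i) shows that
$f_w\in\sS^{\lambda,\lambda'}$ when $\bar w\in\Xll$. Together with the first
paragraph, this gives
\[
\sS^{\lambda,\lambda'}=\bigoplus_{\bar w\in\Xll}\bC f_w .
\]
By \eqref{eq:split}, an element $h\in\Sl\times\Slp$ sends $f_w$ to
$f_{h\cdot w}$. If $h$ fixes $\bar w$, it therefore multiplies $f_w$ by a value
of $\psi$. That value has $p$-power order, while $h$ has order prime to $p$, so
it is $1$. Hence we have a permutation representation.
\end{proof}

\section{Theta correspondences II: the fiber}

\subsection{}
It remains to describe the finite set $\Xll$. Every element of $\Sl$ preserves
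$\ker\lambda$ and $\im\lambda$, so $\bSl=\rU(\ker\lambda)$.

\begin{lemma}\label{lem:fiber}
Let $u\in\Xll$.
\begin{enumerate}[(i)]
\item $\Sl$ acts transitively on $\Xll$, with stabilizer $\bSl$.
\item There is a homomorphism $\alpha\colon\Slp\to\Sl$ such that the stabilizer
of $u$ in $\Sl\times\Slp$ is
$\{(z\,\alpha(g'),g'):z\in\bSl,\ g'\in\Slp\}$.
\item If $\dim_DV\leq\dim_DV'$, then $\bSl$ has order two in case {\rm(E)} and
is trivial otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u\lambda=uu^\star u=-\lambda'u$ and
$\inn{uv_1}{uv_2}=\inn{v_1}{\lambda v_2}$. So $u(\ker\lambda)$ is isotropic and
killed by $\lambda'$. By Lemma~\ref{lem:aniso} for $\lambda'$ it is zero, and
thus $\ker u=\ker\lambda$. In the same way $\ker u^\star=\ker\lambda'$, whence
$\im u=(\ker\lambda')^\perp=\im\lambda'$. Therefore $u$ vanishes on
$\ker\lambda$ and restricts to a bijection
\[
u_1\colon\im\lambda\longrightarrow\im\lambda'.
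\]

(i) Given $\tilde u\in\Xll$, let $g$ be the identity on $\ker\lambda$ and
$u_1^{-1}\tilde u_1$ on $\im\lambda$. Then $g$ has degree $0$, commutes with
$\lambda$, and satisfies $ug=\tilde u$. Moreover
$g^*g\lambda=g^*\lambda g=\tilde u^\star\tilde u=\lambda$. So $g^*g$ is the
identity on $\im\lambda$ as well as on $\ker\lambda$, and $g\in\Sl$. An element
$g\in\Sl$ satisfies $ug=u$ exactly when it is trivial on $\im\lambda$.

(ii) Apply this construction to $\tilde u=g'u$. It gives the element
$\alpha(g')=\mathrm{id}\oplus u_1^{-1}g'u_1$ of $\Sl$, with $u\alpha(g')=g'u$.
Clearly $\alpha$ is a homomorphism, and the stabilizer is as stated by (i).

(iii) Since $u_1$ is bijective,
\begin{equation}\label{eq:rank}
\rk\ker\lambda'-\rk\ker\lambda=\dim_DV'-\dim_DV\geq0.
\end{equation}
If $\ker\lambda\neq0$, then both kernels are nonzero. The signs of $V$ and $V'$
are opposite, so Lemma~\ref{lem:kernel} allows this only when $D/k$ is ramified
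quadratic and both kernels have rank one. Then \eqref{eq:rank} puts us in
case~(E). In that case $\bSl=\{\pm1\}$ by Lemma~\ref{lem:kernel}.
\end{proof}

By (i), the requirement that $(\alpha(g'),g')$ fix some point of $\Xll$ for all
$g'$ determines $\alpha$ up to conjugation and modulo $\bSl$. So
$\chi^*\circ\alpha$ is free of choices when $\chi$ is trivial on $\bSl$.

\subsection{Proof of Theorem~\ref{thm:main}}
The representation $\pi_\Sigma\boxtimes\pi'_{\Sigma'}$ is a quotient of
$\omega$ if and only if the character $\eta_\Sigma\boxtimes\eta'_{\Sigma'}$ of
$H\times H'$ occurs in $\omega$. In one direction, the character occurs in
$\pi_\Sigma\boxtimes\pi'_{\Sigma'}$ and $H\times H'$ is compact. In the other,
Frobenius reciprocity embeds the irreducible representation
$\pi_\Sigma\boxtimes\pi'_{\Sigma'}$ in $\omega$. It is then a direct summand,
because it is admissible and $\omega$ is unitary.

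By Proposition~\ref{prop:eigen}, the character occurs if and only if (M) holds
and $\chi\boxtimes\chi'$ occurs in $\bC[\Xll]$. A character occurs in a
transitive permutation representation exactly when it is trivial on the
stabilizer of a point. So Lemma~\ref{lem:fiber}(i) and (ii) give
\[
\theta(\pi_\Sigma)=\pi'_{\Sigma'}
\quad\Longleftrightarrow\quad
\text{(M) holds},\quad \chi|_{\bSl}=1\quad\text{and}\quad
\chi'=\chi^*\circ\alpha .
\]
With Lemma~\ref{lem:fiber}(iii), this proves all three parts. \qed

\subsection{Remarks}
The two preliminary restrictions in \cite[\S1.4]{LMS} follow as well.

\smallskip\noindent
1. If (M) holds, then \eqref{eq:rank} and Lemma~\ref{lem:kernel} show that, up
to exchanging $G$ and $G'$, the pair has one of the five types listed after
Theorem~\ref{thm:main}.

\smallskip\noindent
2. Data of different orders never correspond. Suppose they did, and that
$\Sigma'$ has order $m'>m$. Lemmas~\ref{lem:support} and~\ref{lem:key} still
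apply, and now $M'(w_2)\in\fg'_{x',(-r)^+}$. They give $u\in\sfX$ with
$u^\star u=\lambda$ and $uu^\star=0$. Then $\lambda^2=0$, which contradicts
Lemma~\ref{lem:structure}(i) because $\lambda\ne0$.

\end{document}
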